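\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{Proof}{\par\noindent{\it Proof --}\ }{\hfill$\square$\par\bigskip}

\def\FQSym{{\bf FQSym}}
\def\WQSym{{\bf WQSym}}
\def\M{{\bf M}}
\def\F{{\bf F}}
\def\K{{\mathbb K}}
\def\SG{{\mathfrak S}}
\def\T{{\mathcal T}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\imaj}{imaj}
\DeclareMathOperator{\wt}{wt}

\title{Trees, finite alphabets, and hook length formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli and Thibon showed, by means of word quasi-symmetric functions,
that an iterated discrete integral enumerates the packed words having a given
plane tree. We prove this by counting the words over a finite alphabet in two
ways. The $q$-hook length formulas and the summation identities treated in
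their paper are then obtained by short inductions on forests.
\end{abstract}

\maketitle

\section{Introduction}

For polynomials $x_1,\ldots,x_r\in\K[t]$, let $F_r(x_1,\ldots,x_r)$ be the
discrete integral of their product, that is, the polynomial whose value at
each integer $N\ge0$ is
\begin{equation}
\sum_{j=0}^{N-1}x_1(j)\cdots x_r(j)\,.
\end{equation}
Solving the equation
\begin{equation}\label{eqplane}
x=1+\sum_{r\ge2}z^{r-1}F_r(x,\ldots,x)
\end{equation}
by iteration in $\K[t][[z]]$ produces one polynomial $F_T(1)$ for each plane
tree $T$: the leaves carry the constant $1$, and a node with $r$ children
applies $F_r$ to their values. Here is an example.
\begin{equation}\label{extree}
\vcenter{\xymatrix@C=1mm@R=4mm{
 & & & & {3\binom t4+2\binom t3}\ar@{-}[dll]\ar@{-}[drr] \\
 & & {\binom t2}\ar@{-}[dl]\ar@{-}[dr] & & & &
       {t}\ar@{-}[dl]\ar@{-}[d]\ar@{-}[dr] \\
 & {t}\ar@{-}[dl]\ar@{-}[dr] & & {1} & & {1} & {1} & {1} \\
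{1} & & {1}
}}
\end{equation}
A word also has a plane tree, obtained by cutting it at the occurrences of its
greatest letter and repeating this on the pieces. The packed words having the
above tree are
\begin{equation}\label{exwords}
12433,\quad 13422,\quad 23411,\qquad 12311,\quad 12322\,.
\end{equation}
Three of them have maximal letter $4$ and two have maximal letter $3$, in
agreement with the coefficients at the root.

That this always happens is the main theorem of Hivert, Novelli and Thibon
\cite[Theorem 3.1]{HNT}, and the formula which they present as new. They prove
it by lifting (\ref{eqplane}) to the Hopf algebra $\WQSym$. Can it be read
directly from the two definitions?

It can, provided that one counts all the words over a finite alphabet before
singling out the packed ones. This takes two paragraphs, given in
Section~\ref{plane}. The closest earlier argument is Shareshian's recursion for
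the strict order polynomial of a rooted tree \cite{WZ,Zhao}, with which we
compare ours in Section~\ref{compare}.

Sections~\ref{binary} and~\ref{sums} are independent of the main proof. They
deal with the other enumerative results of \cite{HNT}, namely the two formulas
of Bj\"orner and Wachs \cite{BW1,BW2} and the identities of Postnikov
\cite{Post} and Du--Liu \cite{DuLiu}. No proof below relies on a cited result.

{\small
\subsection*{Notations}
The field $\K$ has characteristic $0$. Letters are positive integers, and $|w|$
is the length of the word $w$. A word is \emph{packed, with maximal letter
$k$}, if its set of letters is $\{1,\ldots,k\}$ ($k=0$ for the empty word
$\epsilon$). A \emph{plane tree} is either the leaf $\bullet$, or the tree
$\<T_1,\ldots,T_r\>$ whose root has the plane trees $T_1,\ldots,T_r$ as ordered
subtrees, with $r\ge2$. A \emph{node} is a vertex other than a leaf, $|T|$ is
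the number of nodes of $T$, and the \emph{hook length} $h_x$ of a node $x$ is
the number of nodes of the subtree rooted at $x$.
}

\section{Finite alphabets and plane trees}\label{plane}

\subsection{Counting words in two ways}

Write $f_T(t)$ for the polynomial $F_T(1)$. By definition, $f_\bullet=1$, and
for $T=\<T_1,\ldots,T_r\>$,
\begin{equation}\label{deff}
f_T(N)=\sum_{j=0}^{N-1}f_{T_1}(j)\cdots f_{T_r}(j)\qquad(N\ge0)\,.
\end{equation}
The tree of a word \cite{NT,HNT} is defined by $\T(\epsilon)=\bullet$ and
\begin{equation}\label{defT}
\T(v_1\,m\,v_2\,m\cdots m\,v_r)=\<\T(v_1),\ldots,\T(v_r)\>\,,
\end{equation}
where $r\ge2$ and the $v_i$ are possibly empty words in letters smaller than
the letter $m$. Each nonempty word has exactly one such factorization.

\begin{theorem}[Hivert--Novelli--Thibon]\label{main}
Let $T$ be a plane tree, and write
\begin{equation}
F_T(1)=\sum_k c_k\binom tk\,.
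\end{equation}
Then exactly $c_k$ packed words $u$ with maximal letter $k$ satisfy $\T(u)=T$.
\end{theorem}

\begin{Proof}
We claim that over any finite set $A$ of letters, there are $f_T(|A|)$ words
with tree $T$. For $T=\bullet$, there is only the empty word. For
$T=\<T_1,\ldots,T_r\>$, such a word amounts by (\ref{defT}) to a letter
$m\in A$ together with, for each $i$, a word $v_i$ with tree $T_i$ over
$\{a\in A: a<m\}$. As $m$ runs through $A$, the size of this set runs through
$0,\ldots,|A|-1$. The claim thus follows from (\ref{deff}) by induction on $T$.

Now sort these words by their sets of letters. If $e(S)$ is the number of words
with tree $T$ whose set of letters is exactly $S$, then
\begin{equation}\label{twoways}
\sum_{S\subseteq A}e(S)=f_T(|A|)=\sum_k c_k\binom{|A|}{k}
=\sum_{S\subseteq A}c_{|S|}\,.
\end{equation}
By induction on $|A|$, the terms with $S\ne A$ cancel, leaving $e(A)=c_{|A|}$.
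Take $A=\{1,\ldots,k\}$.
\end{Proof}

For example, the words with tree (\ref{extree}) are the words $abmcc$ with
$a<b<m$ and $c<m$. If $j$ letters are available below $m$, there are
$\binom j2 j$ choices for $a,b,c$, so that four letters give $0+0+2+9=11$ words.
Three of them use all the letters, and each of the four sets of three letters
accounts for two more, as in (\ref{exwords}).

\subsection{Other approaches}\label{compare}

In \cite{HNT}, the theorem is reached by a brief induction which rests on the
preceding part of their Section 3. One needs the basis $\M_u$ of $\WQSym$ and
its product rule, multilinear operations $\F_r$ on this algebra, an operator
$\delta$ erasing the greatest letter, and the linear map
$\psi:\M_u\mapsto\binom{t}{\max(u)}$. To know that $\psi$ carries $\F_r$ to
$F_r$, one checks that $\psi$ is multiplicative, that it turns $\delta$ into
the finite difference operator, and that $\delta\F_r$ is the $r$-fold product.
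The reason for this work is that the factors $v_i$ of a packed word are neither
packed nor independent, since together they must use all the letters below $m$.
For arbitrary words they are independent, and none of these objects or
verifications is needed.

The shortest other proof that we know can be assembled from the theory of order
polynomials. One first puts the words with tree $T$ in bijection with the
strictly decreasing labelings of the nodes of $T$. Next, Shareshian's recursion
(\cite[Theorem 4.5]{WZ}, \cite[Proposition 6.1]{Zhao}) identifies $f_T$ with
the strict order polynomial of the poset of nodes. Finally, factoring each
labeling into a surjection and an increasing injection gives Stanley's
expansion of this polynomial in binomial coefficients \cite{St}, and one
appeals to the uniqueness of such an expansion.

The first paragraph of our proof is Shareshian's recursion transposed to words,
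and sorting maps by their images is classical. The gain over this second route
is one of economy, and is naturally smaller than the gain over \cite{HNT}.
Working on the words themselves removes the poset and the bijection. Allowing
every finite alphabet removes the last step: no word is ever relabeled, so that
we need neither the packing map nor the invariance of $\T$ under it. That
$e(S)$ depends only on $|S|$ comes out of (\ref{twoways}).

\section{Forests and $q$-hook length formulas}\label{binary}

\subsection{Erasing the greatest letter}

For a permutation $\sigma\in\SG_n$, written as a word, let $\inv(\sigma)$ be
its number of inversions. Its inverse major index $\imaj(\sigma)$ is the sum of
the letters $a<n$ such that $a+1$ lies to the left of $a$.

In \cite{HNT}, these two statistics are handled by specializing $\FQSym$ and a
$q$-deformation of it. They can be treated together thanks to the behavior of
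$\imaj$ under rotation. This behavior is well known: see \cite{BMS}, and
\cite{CFL} for the related cyclic shifts in Han's bijection.

\begin{lemma}\label{rot}
If $\sigma=u\,n\,v\in\SG_n$, then
\begin{equation}
\inv(\sigma)=|v|+\inv(uv)\,,\qquad \imaj(\sigma)=|v|+\imaj(vu)\,.
\end{equation}
\end{lemma}

\begin{Proof}
The letter $n$ belongs to $|v|$ inversions, whence the first formula. If the
last letter of a permutation is $a<n$, moving it to the front removes $a$ from
the sum defining $\imaj$, adds $a-1$ (nothing if $a=1$), and affects no other
term. So $\imaj$ drops by $1$. After $|v|$ such moves, $\sigma$ has become
$vun$, and $\imaj(vun)=\imaj(vu)$.
\end{Proof}

\subsection{The formulas of Bj\"orner and Wachs}

If $w$ has no repeated letter, $\T(w)$ is a binary tree with $|w|$ nodes, the
shape of its decreasing tree. A \emph{forest} is a sequence
$\Phi=(T_1,\ldots,T_r)$ of trees, some of which may be leaves. For a forest of
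binary trees with $n$ nodes in all, let $\SG(\Phi)$ be the set of permutations
in $\SG_n$ of the form $w_1\cdots w_r$ with $\T(w_i)=T_i$. Set
$[n]_q=1+q+\cdots+q^{n-1}$, $[n]_q!=[1]_q\cdots[n]_q$, and
\begin{equation}
H(\Phi)=\prod_{x}\frac{q^{\delta_x}}{[h_x]_q}\,,
\end{equation}
where $x$ runs over the nodes of $\Phi$ and $\delta_x$ counts the nodes of the
right subtree of $x$. This product does not depend on the order of the trees.

\begin{theorem}[Bj\"orner--Wachs \cite{BW1,BW2}]\label{qhook}
For $s=\inv$ and for $s=\imaj$,
\begin{equation}
\sum_{\sigma\in\SG(\Phi)}q^{s(\sigma)}=[n]_q!\,H(\Phi)\,.
\end{equation}
\end{theorem}

\begin{Proof}
By induction on $n$, both sides being $1$ for $n=0$. Fix $i$ such that
$T_i=\<L,R\>$ is not a leaf, and put $p_i=|T_{i+1}|+\cdots+|T_r|$. The
permutations $\sigma=unv\in\SG(\Phi)$ in which $n$ belongs to $w_i$ all have
$|v|=|R|+p_i$. Hence $\sigma\mapsto uv$ and $\sigma\mapsto vu$ map them
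bijectively onto $\SG(\Phi')$ and $\SG(\Phi'')$ respectively, where
\begin{equation}
\begin{split}
\Phi'&=(T_1,\ldots,T_{i-1},L,R,T_{i+1},\ldots,T_r)\,,\\
\Phi''&=(R,T_{i+1},\ldots,T_r,T_1,\ldots,T_{i-1},L)\,.
\end{split}
\end{equation}
We have $H(\Phi')=H(\Phi'')=q^{-|R|}\,[\,|T_i|\,]_q\,H(\Phi)$. By
Lemma~\ref{rot} and induction, these permutations therefore contribute, for
either statistic,
\begin{equation}
q^{p_i}\,[\,|T_i|\,]_q\;[n-1]_q!\,H(\Phi)\,.
\end{equation}
It remains to sum over $i$, using $\sum_i q^{p_i}[\,|T_i|\,]_q=[n]_q$.
\end{Proof}

The case of a single tree is \cite[Corollary 2.6 and Theorem 2.7]{HNT}, and
$q=1$ gives Knuth's hook length formula \cite{Kn}.

\section{The identities of Postnikov and Du--Liu}\label{sums}

These identities are derived in \cite{HNT} from differential equations, with
the help of Lagrange inversion. On forests, a symmetry argument suffices. The
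forest version below is a special case of a theorem of Liu \cite{Liu}, whose
bijective proof, on colored labeled forests, already proceeds by deleting the
root of the first tree.

Fix an integer $m\ge1$ and an indeterminate $\alpha$. Give a forest $\Phi$ of
$(m+1)$-ary trees the weight $\wt(\Phi)=\prod_x\rho(h_x)$, the product being
over its nodes, where
\begin{equation}\label{rho}
\rho(h)=\frac{(mh+1)\alpha+1-h}{(m+1)h}\,,\quad\text{that is,}\quad
h\rho(h)=\alpha+\frac{m\alpha-1}{m+1}\,(h-1)\,.
\end{equation}

\begin{theorem}[Du--Liu \cite{DuLiu}, Liu \cite{Liu}]\label{duliu}
The total weight of the forests of $r\ge1$ such trees with $n$ nodes in all is
\begin{equation}
a(n,r)=\frac{r}{mn+r}\binom{(mn+r)\alpha}{n}\,.
\end{equation}
\end{theorem}

\begin{Proof}
By induction on $n$, the case $n=0$ being clear. Permuting the trees of
$\Phi=(T_1,\ldots,T_r)$ preserves its weight, so that for each $i$,
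\begin{equation}\label{sym}
\sum_\Phi|T_i|\wt(\Phi)=\frac nr\,a(n,r)\,.
\end{equation}
Let $n\ge1$ and $i=1$. Only the forests with $T_1\ne\bullet$ contribute.
Deleting the root of $T_1$ maps them bijectively onto the forests
$\Psi=(U_1,\ldots,U_{r+m})$ with $n-1$ nodes, and
$|T_1|\wt(\Phi)=h\rho(h)\wt(\Psi)$ with $h-1=|U_1|+\cdots+|U_{m+1}|$.
By (\ref{rho}), and (\ref{sym}) applied to the forests $\Psi$,
\begin{equation}
\begin{split}
\frac nr\,a(n,r)
&=\left(\alpha+(m\alpha-1)\frac{n-1}{r+m}\right)a(n-1,r+m)\\
&=\bigl((mn+r)\alpha-n+1\bigr)\,\frac{a(n-1,r+m)}{r+m}\,.
\end{split}
\end{equation}
The last fraction is $\frac1{mn+r}\binom{(mn+r)\alpha}{n-1}$ by induction,
which gives the result.
\end{Proof}

The Du--Liu identity is the case $r=1$. For $m=r=1$, the coefficient of
$\alpha^n$ yields Postnikov's sum over binary trees \cite{Post},
\begin{equation}
\frac{n!}{2^n}\sum_{|T|=n}\ \prod_{x}\left(1+\frac1{h_x}\right)=(n+1)^{n-1}\,.
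\end{equation}

\section{Concluding remarks}

As pointed out at the end of \cite{HNT}, Theorem~\ref{main} can be regarded as
the evaluation of an element of $\WQSym$ on a scalar alphabet. When the scalar
is a nonnegative integer, this evaluation is a number of words, and our proof
consists in computing that number directly.

The Hopf algebras carry more information than the enumerations considered here.
In particular, they led Novelli and Thibon to $(q,t)$-analogues of the formulas
for binary and plane trees \cite{NTsuper}, which we have not addressed.

\end{document}
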